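\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On Ohm's law in Kaluza's magnetohydrodynamics: the full collision kernel and arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Earlier work derived Ohm's law for a simple charged gas from Boltzmann's equation in Kaluza's space-time, using a relaxation model and a weak field \cite{source,thermo}. We show that this derivation omits a term, and we establish the corrected law for the full linearized collision operator with angular cutoff, at any temperature and any ratio of cyclotron to collision frequency. If the molecules have a fixed charge, the transverse resistivity rises monotonically to an explicit limit, and the transverse conductivity obeys a sharp bound that does not involve the collisions. If collisions can exchange the fifth momentum, the gas conducts even in the non-relativistic regime. Its transverse resistivity then grows linearly with the magnetic field and never saturates. The slope is found in closed form and is independent of the collision kernel.
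\end{abstract}
\maketitle

\section{Introduction}

The transport coefficients of a dilute gas are determined by the small departure of its distribution function from local equilibrium, which the Chapman-Enskog method extracts from Boltzmann's equation \cite{cc,ck}. For molecules of charge $q$ and momentum $\mathbf p$ this equation is
\begin{equation}
\frac{\partial f}{\partial t}+\mathbf v\cdot\nabla f+q\left(\mathbf E+\mathbf v\times\mathbf B\right)\cdot\frac{\partial f}{\partial\mathbf p}=\left(\frac{\partial f}{\partial t}\right)_{\rm coll}.
\label{boltz}
\end{equation}
When all molecules are alike and slow, the electric field accelerates the gas as a whole and drives no conduction current. Only a relativistic remnant of the effect is left \cite{benedicks}.

Sandoval-Villalbazo, Sagaceta-Mej\'ia and Garc\'ia-Perciante \cite{source} proposed that this changes if the molecules are regarded as falling freely in Kaluza's five-dimensional space-time \cite{kaluza}. For an electrostatic field and Marle's relaxation model they obtained the conductivity
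\begin{equation}
\sigma=\tau\frac{nq^{2}}{m}\,\mathcal G,\qquad \mathcal G=\frac{K_3(1/z)}{K_2(1/z)},\qquad z=\frac{T}{m}.
\label{old}
\end{equation}
Here $\tau$ is the relaxation time, $n$ the number density, $K_j$ a modified Bessel function, and $c=k_B=1$. The calculation was extended to weak electromagnetic fields in Ref.~\cite{thermo}.

Much has been done without the fifth dimension. Gabarrete, Garc\'ia-Perciante and Sarbach \cite{ggs} derived the first order theory of a simple charged gas with the full collision operator. They assume a weak field, and leave aside the regime in which the field competes with collisions. Armstrong \emph{et al.} \cite{armstrong} computed the conductivity of a massless plasma with net charge at $B=0$. Magnetized relativistic plasmas have been treated by the Chapman-Enskog method \cite{erkelens}, in the Lorentz approximation and numerically \cite{pike}, by truncated moment equations \cite{kushwah}, and in the relaxation time approximation \cite{zhao}. On the five-dimensional side, it is known from hydrodynamics that shear viscosity becomes a conductivity upon dimensional reduction \cite{gouteraux,didato}. Those results concern fluids with no conserved particle number and no strong field.

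In this work we keep both the full collision operator and a magnetic field of any strength. The answer depends on what collisions may do to the fifth momentum. For a fixed charge we obtain an exact representation of the resistivity, Eq.~(\ref{rep}), and sharp collision-independent bounds, Eq.~(\ref{bounds}). For a gas that is simple in five dimensions we obtain our main result, Eq.~(\ref{main}): in a strong field the transverse conductivity is proportional to $1/B$, with a dissipative coefficient fixed by equilibrium quantities alone. To our knowledge these results are new. As usual, the Chapman-Enskog expansion is taken as a formal expansion. Everything that follows from its first order equation is proved.

The paper is organized as follows. Section II examines the derivation of Eq.~(\ref{old}). Section III sets up the transport equations, and Sect.~IV solves for the distribution function. The gases with fixed and with free fifth momentum are treated in Sects.~V and VI. Final remarks are given in Sect.~VII, and two estimates are proved in the Appendix.

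\section{The relaxation time approach}

Equation (\ref{old}) is based on the first order correction
\begin{equation}
f^{(1)}=-\frac{\tau}{m}f^{(0)}\left[p^{\mu}\frac{n_{,\mu}}{n}+\frac{p^{\mu}p^{\nu}\,\mathcal U_{\nu;\mu}}{T}+\text{terms in }T_{,\mu}\right],
\label{oldf}
\end{equation}
where $\mathcal U^\mu$ is the fluid velocity and Greek indices take four values. The electromagnetic part of $\mathcal U_{\nu;\mu}$ is antisymmetric, so it drops out. The field then enters only when Euler's equation is used to eliminate the acceleration.

This expression fails an elementary test. In a static potential $\phi$, the distribution $f\propto\exp[-(\varepsilon+q\phi)/T]$, with $\varepsilon=(m^2+\mathbf p^2)^{1/2}$, is an exact solution of Boltzmann's equation and carries no current. For this state Eq.~(\ref{oldf}) gives $f^{(1)}=(\tau q/mT)f^{(0)}\,\mathbf p\cdot\nabla\phi$. It thus predicts a permanent current $\tau nq^2\nabla\phi/m$ in thermodynamic equilibrium.

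The reason is that the cylindrical condition removes partial derivatives along $x^5$, but not covariant ones. The terms of $p^Ap^B\mathcal U_{B;A}$ with one index equal to 5 do not vanish. As shown next, they add up to the force term of Eq.~(\ref{boltz}).

\section{Boltzmann's equation in Kaluza's space-time}

We take as a prescribed background the metric
\begin{equation}
ds^2=g_{\mu\nu}dx^\mu dx^\nu+\left(dx^5+\xi A_\mu dx^\mu\right)^2 ,
\end{equation}
where $\xi>0$ is Kaluza's coupling constant, $g_{\mu\nu}$ has signature $(-+++)$, and nothing depends on $x^5$. No expansion in $A_\mu$ is made. Along a geodesic with tangent $p^A=dx^A/d\lambda$, the Euler-Lagrange equations show that $p_5$ is constant and that
\begin{equation}
\frac{Dp^\mu}{d\lambda}=qF^{\mu}{}_{\nu}\,p^\nu,\qquad q=\xi p_5,\qquad F_{\mu\nu}=A_{\nu,\mu}-A_{\mu,\nu}.
\label{geo}
\end{equation}
If $p^Ap_A=-M^2$, the four-dimensional mass is given by $m^2=M^2+p_5^2$. Boltzmann's equation states that $df/d\lambda$, taken along Eq.~(\ref{geo}), equals the collision integral.

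Geometry does not say how $p_5$ behaves in a collision. We consider three possibilities.
\begin{itemize}
\item[(a)] \emph{Fixed charge.} Every molecule has the same $p_5\neq0$, and $m>0$. This is the gas of Refs.~\cite{source,thermo}.
\item[(b)] \emph{Free fifth momentum.} Every molecule has the same $M>0$, and collisions are the elastic collisions of a five-dimensional simple gas. They conserve the total $p_5$ but redistribute it.
\item[(c)] \emph{Klein's tower} \cite{klein}. This is case (b) with $p_5$ restricted to the integer multiples of a fixed unit.
\end{itemize}
In the rest frame of $\mathcal U^\mu$, let $\varepsilon$ and $\mathbf p$ be the energy and three-momentum of a molecule. The symbol $\int d\mathsf p$ stands for $\int d^3p$, followed by an integral over $p_5$ in case (b) and a sum in case (c).

The local equilibrium distribution is
\begin{equation}
f^{(0)}=\exp\left(\alpha+\beta\,\mathcal U_\mu p^\mu+\beta w p_5\right),\qquad \beta=1/T .
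\end{equation}
Here $|w|<1$, and we set $w=0$ in case (a). We write $P=nT$ for the pressure, $W$ for the enthalpy density and $\rho$ for the charge density. Differentiating $n=\int f^{(0)}d\mathsf p$ gives
\begin{equation}
\beta\,dP=n\,d\alpha-W\,d\beta+(\rho/\xi)\,d(\beta w).
\label{gibbs}
\end{equation}
Equation (\ref{geo}) yields, exactly,
\begin{equation}
\frac{d\ln f^{(0)}}{d\lambda}=p^\mu\alpha_{,\mu}+p^\mu p^\nu(\beta\,\mathcal U_\nu)_{;\mu}-\beta q\,p^\mu\mathcal E_\mu ,\qquad
\mathcal E_\mu=F_{\mu\nu}\mathcal U^\nu-\frac{T}{\xi}(\beta w)_{,\mu},
\label{source}
\end{equation}
where the semicolon is now the four-dimensional covariant derivative. The last term is the one missing from Eq.~(\ref{oldf}). In the equilibrium state of Sect.~II it cancels the first.

Now write $f=f^{(0)}(1+\Phi)$, and let $-\varepsilon f^{(0)}\mathcal L\Phi$ be the linearized collision integral. Following the usual ordering for magnetized gases \cite{cc,braginskii}, gradients and the comoving electric field are of first order. The comoving magnetic field $\mathbf B$, which does not appear in Eq.~(\ref{source}), is of order zero. With $\omega=q/\varepsilon$, the first order equation is
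\begin{equation}
\mathcal L\Phi+\omega\,(\mathbf p\times\mathbf B)\cdot\frac{\partial\Phi}{\partial\mathbf p}=-\frac1\varepsilon\frac{d\ln f^{(0)}}{d\lambda}.
\label{first}
\end{equation}

The operator $\mathcal L$ commutes with rotations and reflections of $\mathbf p$, and only the part of $\Phi$ odd in $\mathbf p$ carries a current. We write that part as $\beta\,\mathbf p\cdot\mathbf h(|\mathbf p|,p_5)$, define $L$ by $\mathcal L(p_xh)=p_xLh$, and introduce the product
\begin{equation}
\langle u,h\rangle=\frac{\beta}{3}\int\bar u\,h\;\mathbf p^2f^{(0)}d\mathsf p .
\end{equation}
Integration by parts gives $\langle1,1\rangle=W$, $\langle1,\omega\rangle=\rho$ and $\langle1,\varepsilon^{-1}\rangle=n$. The odd part of Eq.~(\ref{first}) becomes
\begin{equation}
L\mathbf h+\omega\,\mathbf B\times\mathbf h=\omega\boldsymbol{\mathcal E}-\frac{T\nabla\alpha}{\varepsilon}-\mathbf C,\qquad \langle1,\mathbf h\rangle=0,
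\label{vector}
\end{equation}
with $\mathbf C=\dot{\boldsymbol{\mathcal U}}+\nabla T/T$.

The constraint says that $\mathcal U^\mu$ is the Landau-Lifshitz velocity, and the conduction current is $\mathbf J=\langle\omega,\mathbf h\rangle$. The vector $\mathbf C$ is determined by the constraint. Indeed, the product of Eq.~(\ref{vector}) with $1$, together with Eq.~(\ref{gibbs}), is the momentum balance
\begin{equation}
W\dot{\boldsymbol{\mathcal U}}=-\nabla P+\rho\mathbf E+\mathbf J\times\mathbf B .
\end{equation}

\section{The distribution function in an arbitrary magnetic field}

We use the following properties of the collision operator, in which $\nu>0$ is the collision frequency. Let $V$ be the Hilbert space with product $(u,h)=\langle u,\nu h\rangle$.

\begin{quote}
(H) One has $L=\nu(1-\mathcal K)$. The function $\nu$ is continuous, and $\nu$ and $1/\nu$ are bounded by a power of $\varepsilon$. The operator $\mathcal K$ is real, self-adjoint and compact on $V$. The operator $1-\mathcal K$ is non-negative and vanishes only on constants.
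\end{quote}

This is Grad's splitting for cutoff kernels, whose relativistic version in three space dimensions goes back to Ref.~\cite{dudynski}. The Appendix proves (H) for the full Boltzmann operator in cases (a) and (b). It also holds for Marle's model, once the reference distribution is chosen to respect the conservation laws. In that model
\begin{equation}
Lh=\nu\left(h-\frac{\langle\nu,h\rangle}{\langle\nu,1\rangle}\right),
\label{marle}
\end{equation}
with $\nu=m/\tau\varepsilon$ in case (a) and $\nu=M/\tau\varepsilon$ otherwise, so that $\mathcal K$ has rank one.

Take $\mathbf B=B\mathbf b$ along the third axis, with $B\ge0$, and represent transverse vectors by complex numbers such as $J_+=J_x+iJ_y$. The operation $\mathbf b\times$ is then multiplication by $i$. The response to $\boldsymbol{\mathcal E}$ is found by solving, for a function $h$ and a constant $C$,
\begin{equation}
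(L+iB\omega)h=\omega-C,\qquad\langle1,h\rangle=0,\qquad\sigma(B)=\langle\omega,h\rangle .
\label{cell}
\end{equation}
Replacing the source $\omega$ by $1/\varepsilon$ defines a second coefficient $\sigma_N(B)$ in the same way. Ohm's law then reads
\begin{equation}
J_+=\sigma(B)\,\mathcal E_+-\sigma_N(B)\,T\nabla_+\alpha,\qquad
J_\parallel=\sigma(0)\,\mathcal E_\parallel-\sigma_N(0)\,T\nabla_\parallel\alpha .
\label{ohm}
\end{equation}
We write $R=1/\sigma=R_\perp+iR_H$, where $R_\perp$ and $R_H$ are the transverse and Hall resistivities, and $R_0=1/\sigma(0)$.

To solve Eq.~(\ref{cell}), put $\theta=1/\nu$ and $a=\omega/\nu$. Let $Q$ be the orthogonal projector of $V$ onto $V_0=\{h:\langle1,h\rangle=0\}$, the complement of $\theta$. On $V_0$ the operator $\ell=Q(1-\mathcal K)Q$ is non-negative, injective, and equal to the identity minus a compact operator. It therefore has a bounded inverse, and
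\[
[u,h]=\langle u,Lh\rangle
\]
is an equivalent scalar product on $V_0$.

Multiplication by $a$ is self-adjoint on $V$, and $\theta$ lies in its domain. Hence $QaQ$ differs from $a$ by a bounded symmetric operator of finite rank, and is self-adjoint too. It follows that $N=\ell^{-1}QaQ$ is self-adjoint for $[\,,]$. It satisfies $[u,Nh]=\langle u,\omega h\rangle$.

Define $h_0\in V_0$ by $[h_0,u]=\langle\omega,u\rangle$ for all $u\in V_0$. It is non-zero because $\omega$ is not constant. Dividing Eq.~(\ref{cell}) by $\nu$ and projecting gives $(1+iBN)h=h_0$. The solution thus exists and is unique for every $B$, and the same holds for the source $1/\varepsilon$. By the spectral theorem,
\begin{equation}
\sigma(B)=\int\frac{d\mu(t)}{1+iBt},
\label{spectral}
\end{equation}
with $\mu$ a positive measure of total mass $\sigma(0)>0$.

Let $F(\zeta)=\int d\mu(t)/(\zeta-t)$, so that $\sigma(B)=(i/B)F(i/B)$. The function $1/F$ maps the upper half plane into itself. By Nevanlinna's representation \cite{ag}, any such analytic function has imaginary part $by+y\int d\varrho(t)/(t^2+y^2)$ at $\zeta=iy$, with $b\ge0$ and $\varrho$ a positive measure. Letting $y\to\infty$ shows that $b=R_0$. Since $R_\perp=B\,{\rm Im}[1/F(i/B)]$,
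\begin{equation}
R_\perp(B)=R_0+\int\frac{B^2\,d\varrho(t)}{1+B^2t^2}.
\label{mono}
\end{equation}
Thus \emph{the transverse resistivity is a non-decreasing function of $B$ in all three cases}. The related statement for the conductivity of metals is due to Wannier \cite{wannier}. The next two sections determine how far $R_\perp$ grows.

\section{The gas with fixed charge}

In case (a) the function $1/\omega$ belongs to $V$. Define
\begin{equation}
S=\langle1,\omega^{-1}\rangle,\qquad\Delta=\rho S-W^2,\qquad\kappa=\frac S\Delta,\qquad h_*=\frac{S-W/\omega}{\Delta}.
\end{equation}
The Cauchy-Schwarz inequality gives $\Delta>0$. Direct substitution shows that
\begin{equation}
\langle1,h_*\rangle=0,\qquad\langle\omega,h_*\rangle=1,\qquad\omega h_*=\kappa\omega-W/\Delta .
\label{star}
\end{equation}

Let $\hat h=Rh$ be the solution of Eq.~(\ref{cell}) rescaled to carry unit current. The product of its equation with $h_*$ gives
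\[
R=[h_*,\hat h]+i\kappa B .
\]
The difference $\delta=\hat h-h_*$ lies in $V_1=\{u:\langle1,u\rangle=\langle\omega,u\rangle=0\}$. The product of the same equation with any $u\in V_1$ gives
\[
[u,\delta]+iB\langle u,\omega\delta\rangle=-[u,h_*].
\]

Now $V_1$ is the complement of $\theta$ and $a$, which both lie in the domain of multiplication by $a$. The construction of Sect.~IV therefore provides a self-adjoint operator $N_1$ on $V_1$ with $[u,N_1\delta]=\langle u,\omega\delta\rangle$. If $h_1$ is the $[\,,]$-projection of $h_*$ onto $V_1$, then $\delta=-(1+iBN_1)^{-1}h_1$, and
\[
R=[h_*,h_*]+i\kappa B-[h_1,(1+iBN_1)^{-1}h_1].
\]
Setting $B=0$ gives $[h_1,h_1]=[h_*,h_*]-R_0$.

The operator $N_1$ has no null vector. Such a vector would have the form $c_1+c_2/\omega$, and membership in $V_1$ would require $c_1W+c_2S=c_1\rho+c_2W=0$. As $\Delta\ne0$, both constants vanish.

We conclude that, for every collision operator satisfying (H),
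\begin{equation}
R(B)=R_\infty+i\kappa B-(R_\infty-R_0)\int\frac{d\varpi(t)}{1+iBt},\qquad
R_\infty=\frac{W^2}{\Delta^2}\langle\omega^{-1},L\omega^{-1}\rangle,
\label{rep}
\end{equation}
where $\varpi$ is a probability measure with no mass at $t=0$. In particular $R_\perp$ rises from $R_0$ to $R_\infty$. The difference $R_H-\kappa B$ never exceeds $(R_\infty-R_0)/2$ in modulus, and tends to zero as $B\to\infty$.

The constants are explicit. Integration by parts gives $\int p_x^2f^{(0)}d^3p=TW$ and
\begin{equation}
\langle1,\varepsilon\rangle=\int(\varepsilon^2+2p_x^2)f^{(0)}d^3p=nm^2+5TW .
\label{moment}
\end{equation}
Use $W=nm\mathcal G$ and the specific heat per particle $c_p=(1+5z\mathcal G-\mathcal G^2)/z^2$ \cite{ck}. Then $\Delta=n^2m^2z^2c_p$, and
\begin{equation}
\kappa=\frac1{nq}\left(1+\frac{\mathcal G^2}{z^2c_p}\right),\qquad
R_\infty=\left(\frac{\mathcal G}{nmq\,z^2c_p}\right)^2\langle\varepsilon,L\varepsilon\rangle .
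\end{equation}
The limit $R_\infty$ is the value that the single trial function $h_*$ would assign to $R_0$. That approximation therefore becomes exact across a strong field, as is familiar for non-relativistic electrons \cite{braginskii}.

Take $q>0$. Then $N_1\geq0$, so $\varpi$ is carried by $t>0$ and $R_H\ge\kappa B$. Since $|\sigma|\le1/R_H$ and ${\rm Re}\,\sigma\le1/2R_H$,
\begin{equation}
|\sigma(B)|\le\frac{nq}{B}\,\frac{z^2c_p}{\mathcal G^2+z^2c_p},\qquad
{\rm Re}\,\sigma(B)\le\frac{nq}{2B}\,\frac{z^2c_p}{\mathcal G^2+z^2c_p}.
\label{bounds}
\end{equation}
These bounds hold at every temperature and for every $B>0$, and do not involve the interaction. The last factor behaves as $5z^2/2$ for $z\ll1$ and tends to $1/5$ for $z\gg1$.

Marle's model can be solved completely. There $\nu=m\omega/\tau q$, so Eqs.~(\ref{marle}) and (\ref{star}) give $Lh_*=(m/\tau q)(\kappa-1/\rho)\,\omega+\text{const}$. Hence $\hat h=h_*$ for all $B$, $R=R_0+i\kappa B$, and
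\begin{equation}
\sigma(0)=\tau\frac{nq^2}{m}\,\frac{z^2c_p}{\mathcal G^2}.
\label{new}
\end{equation}
This replaces Eq.~(\ref{old}). It vanishes as $z^2$ in the non-relativistic limit, in line with the four-dimensional analysis of Ref.~\cite{benedicks}. The model attains the second bound in Eq.~(\ref{bounds}) at $\kappa B=R_0$, and every kernel attains the first as $B\to\infty$. Both bounds are therefore sharp.

The proof of Eq.~(\ref{rep}) used only (H), $\Delta\neq0$ and the absence of neutral molecules. It applies unchanged to a fully ionized mixture of finitely many species, with $\langle\,,\rangle$ summed over them. If the mixture is neutral overall, its Hall coefficient is
\[
\kappa=-\frac1{W^2}\sum_j\frac{n_jm_j^2+5TW_j}{q_j}.
\]
For cold electrons and protons, each of density $n$, this reduces to the usual value $-(m_p-m_e)/[ne(m_p+m_e)]$.

\section{The gas with a free fifth momentum}

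\subsection{Conduction along the field}

In case (b), $f^{(0)}$ is a five-dimensional J\"uttner distribution drifting along $x^5$ with velocity $w$. Put $\Gamma=(1-w^2)^{-1/2}$. The boosted variables are $\tilde p_5=\Gamma(p_5-w\varepsilon)$ and $\tilde\varepsilon=\Gamma(\varepsilon-wp_5)$. The operator $\varepsilon\mathcal L$ and the measure $f^{(0)}d\mathsf p/\varepsilon$ are invariant under all rotations and reflections of $(\mathbf p,\tilde p_5)$.

We have $\varepsilon(\omega-\xi w)=\xi\tilde p_5/\Gamma$, which is odd in $\tilde p_5$. It follows that $\rho=\xi wW$, and that at $B=0$ Eq.~(\ref{cell}) reads
\[
\varepsilon\mathcal L(p_xh)=\xi\,p_x\tilde p_5/\Gamma .
\]
A rotation taking $\tilde p_5$ into $p_y$ turns this into the equation for the zero-field shear viscosity, namely $\varepsilon\mathcal L\Psi=p_xp_y$ with $\eta=\beta\int p_xp_y\Psi f^{(0)}d\mathsf p/\varepsilon$. Hence $\sigma(0)=\xi^2\eta/\Gamma^2$.

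The source for $\sigma_N(0)$ is $p_x(1-n\varepsilon/W)$. Only its part odd in $\tilde p_5$ contributes, and that part is $-(n\Gamma w/W)p_x\tilde p_5$. Thus $\sigma_N(0)=-\xi wn\eta/W$. Eliminating $\nabla\alpha$ with Eq.~(\ref{gibbs}) gives
\begin{equation}
J_\parallel=\xi\eta\left[(1-w^2)\,\xi E_\parallel-\nabla_\parallel w+\frac wW\nabla_\parallel P\right].
\label{parallel}
\end{equation}
The coefficient of $E_\parallel$ agrees with the hydrodynamic relation of Refs.~\cite{gouteraux,didato}, obtained here with a conserved particle number.

In Marle's model $\eta=\tau TW/M$. At $w=0$ the mean square charge is $\overline{q^2}=\xi^2TW/n$, so $\sigma(0)=\tau n\overline{q^2}/M$ at every temperature. This is the Drude law sought in Ref.~\cite{source}. It is produced by the fluctuations of the fifth momentum.

\subsection{Conduction across a strong field}

The function $1/\omega$ is now singular and Sect.~V does not apply. For $B>0$ we consider instead
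\begin{equation}
(L+iB\omega)\psi=1,\qquad Y(B)=\langle1,\psi\rangle .
\label{psi}
\end{equation}
Let $r_B=(1+iBa)^{-1}$, a multiplication operator of norm at most one. Equation (\ref{psi}) is equivalent to $(1-\mathcal Kr_B)(1+iBa)\psi=\theta$.

A solution of the homogeneous equation has $\langle\psi,L\psi\rangle=0$. It is therefore constant, and then $\omega\psi=0$ forces it to vanish. By Fredholm's alternative $1-\mathcal Kr_B$ is invertible, and
\begin{equation}
Y=\left(\theta,r_B(1-\mathcal Kr_B)^{-1}\theta\right)
=(\theta,r_B\theta)+\left(r_B^\dagger\theta,(1-\mathcal Kr_B)^{-1}\mathcal Kr_B\theta\right).
\label{split}
\end{equation}
Moreover ${\rm Re}\,Y=\langle\psi,L\psi\rangle>0$, because no constant solves Eq.~(\ref{psi}).

One checks by substitution that $h=(1-W\psi/Y)/iB$ solves Eq.~(\ref{cell}). The product of Eq.~(\ref{psi}) with $1$ gives $iB\langle\omega,\psi\rangle=W$. We obtain the exact relation
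\begin{equation}
\sigma(B)=\frac{\rho}{iB}+\frac{W^2}{B^2\,Y(B)} .
\label{exact}
\end{equation}

To evaluate the first term in Eq.~(\ref{split}), use $v=p_5/\varepsilon\in(-1,1)$ as a variable, so that $\omega=\xi v$. With $\gamma_v=(1-v^2)^{-1/2}$ and $m_\perp=(M^2+\mathbf p^2)^{1/2}$, one has $\varepsilon=m_\perp\gamma_v$ and $dp_5=m_\perp\gamma_v^3\,dv$. The weight in $\langle\,,\rangle$ becomes $D(\mathbf p,v)\,d^3p\,dv$, where
\begin{equation}
D=\tfrac13\beta e^{\alpha}\,\mathbf p^2m_\perp\gamma_v^3\exp\left[-\beta\gamma_v(1-wv)m_\perp\right].
\label{D}
\end{equation}
Its integral over $\mathbf p$ is of the type (\ref{moment}). It equals $W\chi(v)$, where $\chi$ is the probability density
\begin{equation}
\chi(v)=\frac{4\pi\beta e^\alpha M^6}{W}\,\gamma_v^3\,\frac{xK_2(x)+5K_3(x)}{x^3},\qquad x=\beta M\gamma_v(1-wv).
\label{chi}
\end{equation}
As shown in the Appendix, when $B\to\infty$,
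\begin{equation}
B(\theta,r_B\theta)=\int\frac{D\,d^3p\,dv}{\nu/B+i\xi v}\;\longrightarrow\;\frac W\xi Z,\qquad
Z=\pi\chi(0)-i\,{\rm P.V.}\!\int_{-1}^1\frac{\chi(v)}{v}\,dv .
\label{plemelj}
\end{equation}
The collision frequency has disappeared from this limit.

It remains to show that the second term in Eq.~(\ref{split}), which contains the rest of the collision operator, is $o(1/B)$. Since $\omega\ne0$ almost everywhere, $r_B^\dagger\to0$ strongly. Compactness of $\mathcal K$ then gives $\|\mathcal Kr_B\|=\|r_B^\dagger\mathcal K\|\to0$, so $\|(1-\mathcal Kr_B)^{-1}\|\le2$ for large $B$.

Next consider $u_B=\sqrt B\,r_B\theta=\sqrt B/(\nu+iB\omega)$. Because $|r_B|^2={\rm Re}\,r_B$, its squared norm is $B\,{\rm Re}(\theta,r_B\theta)$, which is bounded by Eq.~(\ref{plemelj}). Also $|u_B|\le1/(\sqrt B|\omega|)$, so $u_B\to0$ almost everywhere. These two facts imply that $u_B\to0$ weakly, and compactness gives $\|\mathcal Ku_B\|\to0$. Therefore
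\begin{equation}
B\left|Y-(\theta,r_B\theta)\right|\le2\,\|u_B\|\,\|\mathcal Ku_B\|\longrightarrow0 .
\end{equation}

Inserting $BY\to WZ/\xi$ in Eq.~(\ref{exact}), we find that \emph{for every collision operator satisfying (H), every temperature and every $|w|<1$},
\begin{equation}
\lim_{B\to\infty}B\,\sigma(B)=\xi W\left(\frac1Z-iw\right),\qquad
\lim_{B\to\infty}\frac{R_\perp(B)}{B}=\frac{\pi\chi(0)}{\xi W\,|1-iwZ|^2}>0 .
\label{main}
\end{equation}
The denominator is non-zero because ${\rm Im}(1-iwZ)=-\pi w\chi(0)$. The resistivity grows linearly without saturating, and its slope contains no information on the collisions.

For a gas with no net charge, $w=0$, the density $\chi$ is even and $Z$ is real. With $z=T/M$, the enthalpy density is $W=2(2\pi z)^{3/2}e^\alpha M^5K_{7/2}(1/z)$. Equations (\ref{chi}) and (\ref{main}) then give
\begin{equation}
R_\perp\sim\frac{B}{\xi W}\sqrt{\frac{\pi}{2z}}\;\frac{K_2(1/z)+5zK_3(1/z)}{K_{7/2}(1/z)} .
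\label{slope}
\end{equation}
The slope behaves as $\sqrt{\pi/2}\,/\,[n(\overline{q^2})^{1/2}]$ for $z\ll1$, and as $8/(3\xi W)$ for $z\gg1$.

The mechanism is as follows. Molecules with $B|\omega|\lesssim\nu$ are not magnetized. They form a fraction of the gas proportional to $\nu/B$, and each contributes to $Y$ in proportion to $1/\nu$, so the collision frequency cancels. A spread of mobilities or cyclotron masses is known to produce linear magnetoresistance in models of solids \cite{parish,pal}, and the cancellation resembles that in Landau damping. Equation (\ref{main}) establishes the effect, with its exact coefficient, for the complete momentum-conserving Boltzmann operator.

\subsection{A discrete fifth momentum}

Equations (\ref{split}) and (\ref{exact}) also hold in case (c), assuming (H). Now the level $p_5=0$ has positive weight. Both $r_B$ and $r_B^\dagger$ converge strongly to the projector $Q_0$ onto that level, so $\mathcal Kr_B\to\mathcal KQ_0$ in norm.

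If $u=\mathcal KQ_0u$, then $\langle Q_0u,LQ_0u\rangle=0$. Thus $Q_0u$ is a constant that vanishes on the charged levels, and $u=0$. Hence $1-\mathcal KQ_0$ is invertible, and $\psi$ tends to $\psi_\infty=Q_0(1-\mathcal KQ_0)^{-1}\theta$.

This limit satisfies $Q_0(1-\mathcal K)\psi_\infty=Q_0\theta\neq0$, so $Y\to Y_\infty=\langle\psi_\infty,L\psi_\infty\rangle>0$. For $\rho=0$, Eq.~(\ref{exact}) gives
\begin{equation}
R_\perp\sim Y_\infty B^2/W^2 .
\label{quad}
\end{equation}
This is the analogue of Cowling's resistivity of a partially ionized gas \cite{cowling}.

\section{Final remarks}

Rewriting the Lorentz force as curvature does not by itself change any transport coefficient. For molecules of fixed charge, the conductivity of Ref.~\cite{source} must be replaced by Eq.~(\ref{new}) in Marle's model, and by Eq.~(\ref{rep}) for the full kernel. The fifth dimension does produce a non-relativistic Ohm law in a simple gas when collisions are allowed to exchange momentum along it.

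A strong magnetic field distinguishes the three readings of the fifth momentum. The transverse resistivity saturates for a fixed charge, grows as $B$ for a continuous fifth momentum, and grows as $B^2$ for Klein's tower with no net charge. Only in the continuous case is its leading term independent of the collisions.

These results have definite limits. The molecules are classical, the response is linear in the electric field, and the magnetic field does not affect individual collisions. Property (H) is proved for the full operator in cases (a) and (b), but is an assumption for mixtures and for case (c). Kernels without angular cutoff are not covered. Finally, $M>0$ implies $|q|<\xi m$, so Sect.~VI describes Kaluza-Klein matter rather than electrons. Section V has no such restriction.

\section*{Appendix}

\subsection*{1. Property (H) for the Boltzmann operator}

Let $d=3$ in case (a) and $d=4$ in case (b). In this subsection $m$ denotes the mass in $d+1$ dimensions, boldface vectors have $d$ components, and $c$, $C$ are positive constants. By covariance we may take $w=0$. With $d\Pi=d^dp/\varepsilon$,
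\[
\varepsilon\mathcal L\Phi=\int f^{(0)}_*\,\Theta\;\delta^{d+1}(p+p_*-p'-p_*')\,(\Phi+\Phi_*-\Phi'-\Phi_*')\,d\Pi_*\,d\Pi'\,d\Pi_*' .
\]
We assume that the transition rate $\Theta$ is a continuous function of the Lorentz invariants, with the usual exchange and reversal symmetries. We also assume
\[
c\,s^\gamma\le\Theta\le C\,s^\gamma,\qquad s=-(p+p_*)^2,
\]
for some $\gamma\ge0$. This includes contact interactions ($\gamma=0$) and, for $d=3$, hard spheres ($\gamma=1$).

The operator is real, symmetric and non-negative, and its null space is spanned by $1$ and the components of $p$ \cite{ck,ggs}. Among functions $p_xh$, only those with constant $h$ lie in the null space.

The two-body phase space is proportional to $(s-4m^2)^{(d-2)/2}s^{-1/2}$, and $s\le4\varepsilon\varepsilon_*$. Hence $\nu$ is continuous and $\varepsilon\nu\le C\varepsilon^{\gamma+1/2}$. On the region $\mathbf p\cdot\mathbf p_*\le0$, $2m\le\varepsilon_*\le3m$, one has $s\ge2m^2+4m\varepsilon$. Keeping only this region gives $\varepsilon\nu\ge c\,\varepsilon^\gamma$.

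The map $\Phi\mapsto(\nu f^{(0)})^{1/2}\Phi$ carries $\mathcal K$ into an integral operator on $L^2(d^dp)$. The term coming from $\Phi_*$ has a kernel that decays exponentially in both arguments, so it is Hilbert-Schmidt. Each of the two gain terms has the kernel
\[
k(p,p')=\frac{1}{\varepsilon\varepsilon'\sqrt{\nu\nu'}}\int\left(f_*^{(0)}f_*'^{(0)}\right)^{1/2}\Theta\;\delta^{d+1}(p+p_*-p'-p_*')\,d\Pi_*\,d\Pi_*' .
\]
Use $\Theta\le C(\varepsilon\varepsilon'\varepsilon_*\varepsilon_*')^{\gamma/2}$, and absorb the powers of $\varepsilon_*$ and $\varepsilon_*'$ into half of the exponential. With $l=(p_*+p_*')/2$, this gives
\[
k\le\frac{C\,I}{\sqrt{\varepsilon\varepsilon'}},\qquad I=\int e^{\beta\,\mathcal U\cdot l/2}\,\delta^{d+1}(p+p_*-p'-p_*')\,d\Pi_*\,d\Pi_*' .
\]

Let $r=p-p'$ and $t=r\cdot r$, so that $0<t\le|\mathbf r|^2$ when $p\ne p'$. The mass shell conditions confine $l$ to the hyperboloid of mass $m_t=(m^2+t/4)^{1/2}$ in the hyperplane orthogonal to $r$. The measure on it is $t^{-1/2}d^{d-1}l/l^0$. The projection of $\mathcal U$ onto that hyperplane has length $|\mathbf r|/\sqrt t$. In the rest frame of this projection, with $b=\beta|\mathbf r|/2\sqrt t$,
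\[
I=t^{-1/2}\int\frac{d^{d-1}l}{l^0}\,e^{-bl^0}\le C\,t^{-1/2}\,b^{2-d}e^{-bm_t/2}\le C\,\frac{e^{-\beta|\mathbf r|/8}}{|\mathbf r|}.
\]
The first inequality uses $l^0\ge|\mathbf l|$ and $l^0\ge(m_t+|\mathbf l|)/2$. The second uses $m_t\ge\sqrt t/2$, $t\le|\mathbf r|^2$ and $d\ge3$.

The final bound is both integrable and square integrable in $\mathbf r$. The part of $k$ with $\varepsilon\le\varepsilon_0$ is therefore Hilbert-Schmidt. By Young's inequality the remainder has norm $O(\varepsilon_0^{-1/2})$. Thus $\mathcal K$ is compact, and so is its restriction to the invariant subspace of functions $p_xh$. This proves (H).

\subsection*{2. The limit in Eq.~(\ref{plemelj})}

Write the integral as $\xi^{-1}\int D\,(\delta+iv)^{-1}d^3p\,dv$, with $\delta=\nu/\xi B$. On $|v|>1/2$ the integrand is bounded by $2D$ and converges to $D/iv$.

On $|v|\le1/2$, Eq.~(\ref{D}) shows that $D$ and $\partial_vD$ decay exponentially in $|\mathbf p|$, uniformly in $v$. Let $\nu_+(\mathbf p)$ and $\nu_-(\mathbf p)$ be the maximum and minimum of $\nu$ on this interval. By (H), their ratio is polynomially bounded. Put $\delta_-=\nu_-/\xi B$ and $\delta_0=\nu(\mathbf p,0)/\xi B$.

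Replacing $\delta$ by $\delta_0$ changes the integral over $v$ by at most
\[
\sup_vD\int_{|\delta_-y|\le1/2}\frac{|\nu(\mathbf p,\delta_-y)-\nu(\mathbf p,0)|}{\nu_-\,(1+y^2)}\,dy .
\]
This tends to zero by continuity of $\nu$, and it is bounded by $\pi(\nu_+/\nu_-)\sup_vD$. After the replacement the integral over $v$ equals
\[
2D(\mathbf p,0)\arctan\frac1{2\delta_0}+\int_{-1/2}^{1/2}\frac{D(\mathbf p,v)-D(\mathbf p,0)}{\delta_0+iv}\,dv .
\]
It is bounded by $\pi D(\mathbf p,0)+\sup_v|\partial_vD|$, and tends to $\pi D(\mathbf p,0)-i\,{\rm P.V.}\int_{-1/2}^{1/2}D\,dv/v$. All these bounds are integrable in $\mathbf p$, so dominated convergence gives Eq.~(\ref{plemelj}).

\begin{thebibliography}{99}
\bibitem{source} A. Sandoval-Villalbazo, A. R. Sagaceta-Mej\'ia, A. L. Garc\'ia-Perciante, On the kinetic foundations of Kaluza's magnetohydrodynamics, J. Non-Equilib. Thermodyn. \textbf{40}, 93 (2015), arXiv:1501.00331.
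\bibitem{thermo} A. R. Sagaceta-Mej\'ia, A. Sandoval-Villalbazo, A. L. Garc\'ia-Perciante, Thermoelectric and thermomagnetic effects in Kaluza's kinetic theory, arXiv:1705.10767.
\bibitem{cc} S. Chapman, T. G. Cowling, \emph{The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, 1970).
\bibitem{ck} C. Cercignani, G. M. Kremer, \emph{The Relativistic Boltzmann Equation: Theory and Applications} (Birkh\"auser, 2002).
\bibitem{benedicks} A. L. Garc\'ia-Perciante, A. Sandoval-Villalbazo, L. S. Garc\'ia-Col\'in, Benedicks effect in a relativistic simple fluid, J. Non-Equilib. Thermodyn. \textbf{38}, 141 (2013).
\bibitem{kaluza} T. Kaluza, Zum Unit\"atsproblem der Physik, Sitzungsber. Preuss. Akad. Wiss., 966 (1921).
\bibitem{ggs} C. Gabarrete, A. L. Garc\'ia-Perciante, O. Sarbach, Kinetic theory for a relativistic charged gas: mathematical foundations of the hydrodynamic limit and first-order results within the projection method, arXiv:2508.14251.
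\bibitem{armstrong} B. Armstrong, A. J. Long, K. Seller, G. Sigl, Electrical conductivity of a charged and chiral plasma, arXiv:2612.31069.
\bibitem{erkelens} H. van Erkelens, W. A. van Leeuwen, Relativistic Boltzmann theory for a plasma, Physica A \textbf{89}, 113 (1977), and later papers in that series.
\bibitem{pike} O. J. Pike, S. J. Rose, Transport coefficients of a relativistic plasma, Phys. Rev. E \textbf{93}, 053208 (2016).
\bibitem{kushwah} K. Kushwah, G. S. Denicol, Relativistic dissipative magnetohydrodynamics from the Boltzmann equation for 2-particle species gas, arXiv:2602.20942.
\bibitem{zhao} X. Zhao, Q. Sun, Y. Wang, J. Hu, Retarded correlators of charge transport in a magnetic field, arXiv:2606.08139.
\bibitem{gouteraux} B. Gout\'eraux, J. Smolic, M. Smolic, K. Skenderis, M. Taylor, Holography for Einstein-Maxwell-dilaton theories from generalized dimensional reduction, JHEP \textbf{01}, 089 (2012).
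\bibitem{didato} A. Di Dato, Kaluza-Klein reduction of relativistic fluids and their gravity duals, arXiv:1307.8365.
\bibitem{klein} O. Klein, The atomicity of electricity as a quantum theory law, Nature \textbf{118}, 516 (1926).
\bibitem{braginskii} S. I. Braginskii, Transport processes in a plasma, in \emph{Reviews of Plasma Physics}, Vol. 1 (Consultants Bureau, 1965).
\bibitem{dudynski} M. Dudy\'nski, M. L. Ekiel-Je\.zewska, On the linearized relativistic Boltzmann equation. I, Commun. Math. Phys. \textbf{115}, 607 (1988).
\bibitem{ag} N. I. Akhiezer, I. M. Glazman, \emph{Theory of Linear Operators in Hilbert Space} (Dover, 1993).
\bibitem{wannier} G. H. Wannier, Theorem on the magnetoconductivity of metals, Phys. Rev. B \textbf{5}, 3836 (1972).
\bibitem{parish} M. M. Parish, P. B. Littlewood, Non-saturating magnetoresistance in heavily disordered semiconductors, Nature \textbf{426}, 162 (2003).
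\bibitem{pal} H. K. Pal, D. L. Maslov, Linear magnetoresistance from Dirac-like fermions in graphite, arXiv:1304.1830.
\bibitem{cowling} T. G. Cowling, The dissipation of magnetic energy in an ionized gas, Mon. Not. R. Astron. Soc. \textbf{116}, 114 (1956).
\end{thebibliography}
\end{document}
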